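\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\dg}{\mathsf d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The $U_q(\widehat{sl_n})$ chain with a non-diagonal boundary}\\[20pt]
\underline{Abstract}
\end{center}
We consider the semi-infinite $U_q(\widehat{sl_n})$ spin chain whose boundary term is built from an arbitrary constant solution of the reflection equation, and we construct its vacuum and dual vacuum. For a self-adjoint boundary term we prove that the vacuum is normalizable in an explicit range. Its norm is an infinite product, and the magnetization conjugate to each boundary parameter is a Lambert series. For a diagonal boundary these series replace the $(n-1)$-fold integrals of Furutsu and Kojima.

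\section{Introduction}
An integrable spin chain on a half-line is specified by a solution of the boundary Yang--Baxter equation \cite{S}. If the solution is diagonal, the total spin is conserved and local observables can be computed. If it is not, even the vacuum vector is hard to find.

For diagonal boundaries, M. Jimbo et al.\ \cite{JKKKM} constructed the vacuum of the XXZ chain in a level one module and obtained the boundary magnetization. H. Furutsu and T. Kojima \cite{FK} extended the construction to $U_q(\widehat{sl_n})$ and expressed the one-point functions as $(n-1)$-fold integrals. T. Kojima and Y.-H. Quano \cite{KQ} derived difference equations for that model and solved the simplest one for the free boundary.

For non-diagonal boundaries, the results on observables known to us concern $n=2$. P. Baseilhac and S. Belliard \cite{BB} found the vacua for a triangular boundary, and P. Baseilhac and T. Kojima \cite{BK} computed their correlation functions. Y. Hara \cite{Ha} treated the XYZ chain with a general boundary by passing to a face model. B. Pozsgay and O. R\'akos \cite{PR} obtained the magnetization in an arbitrary boundary field from the free energy, and T. Bargheer et al.\ \cite{BBR} gave determinant formulas for it on finite chains. Overlaps between vacua for two different fields were computed by C. Abetian et al.\ \cite{AKT} for longitudinal fields, and by G. Niccoli and V. Terras \cite{NT} on finite chains when one field takes a special value. For $n\ge3$, non-diagonal K-matrices \cite{AR} and Bethe equations \cite{Li} are available, but we know of no construction of the vacuum in a level one module.

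Here we treat, for every $n\geq2$, the Hamiltonian
\begin{equation}\label{H}
H_B=-\sum_{k=1}^\infty T_k+(q-q^{-1})\Big(\frac{X}{1-X}\Big)^{(1)},\qquad -1<q<0 .
\end{equation}
The Hecke generator $T_k$ acts on the sites $k+1,k$, and $X$ is any $n\times n$ solution of the constant reflection equation. The model of \cite{FK} corresponds to diagonal $X$. For $n=2$, (\ref{H}) covers a boundary field in any direction.

We construct the vacuum and the dual vacuum for all $X$, and we compute the overlap of the vacua for $sX$ and $s'X$. For Hermitian $X$ we prove normalizability and obtain the response to every boundary parameter in closed form. This gives all the one-point functions of \cite{FK} without integrals.

Two limitations should be stated. As in the works above that use vertex operators, the level one module is taken as the space of states \cite{JM}. We prove neither this identification nor that the vacuum has the lowest energy. Also, for $n\ge3$ and non-diagonal $X$ we obtain only certain combinations of the entries of the one-site density matrix.

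Section 2 sets up the model. Section 3 constructs the vacuum and its dual. Section 4 computes the norm and the one-point functions. The Appendix contains the calculations with bosons.

\section{Formulation}
This section fixes the conventions and defines the model.

\subsection{Notation}
Put $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $(z;p)_\infty=\prod_{m\ge0}(1-zp^m)$. We follow the conventions of Y. Koyama \cite{Koy}. The algebra $U=U_q'(\widehat{sl_n})$ has antipode $S$ and coproduct
\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad \Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i,\qquad \Delta t_i=t_i\otimes t_i .
\]
It acts on $V_z=\bigoplus_{j=0}^{n-1}\mathbb Cv_j$ by $e_iv_i=z^{\delta_{i0}}v_{i-1}$ and $f_iv_{i-1}=z^{-\delta_{i0}}v_i$, with indices mod $n$. The matrix units are $E_{jk}$.

Let $\cH=V(\Lambda_0)=\bigoplus_{d\ge0}\cH_d$ and $\cH'=V(\Lambda_{n-1})$, with homogeneous degree $\dg\geq 0$. The highest vector of $\cH$ is $\ket0$, and $\widehat\cH=\prod_d\cH_d$. We give $v_j$ the $gl_n$-weight $\varepsilon_j$. We give $\cH$ and $\cH'$ integral $gl_n$-weights with coordinate sum $0$ and $-1$ respectively.

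The anti-involution $\tau(e_i)=q^{-1}f_it_i$, $\tau(t_i)=t_i$ commutes with $\Delta$. Each $V(\Lambda_i)$ and each finite-dimensional irreducible $U_q(gl_n)$-module has a real form for which $\tau$ is the transposition, written $\top$. These forms are positive definite. Indeed, the $v_j$ are orthonormal, and $V(\Lambda_i)$ lies in the Fock module of \cite{MM} (with parameter $q^{-1}$), where the partitions are orthonormal. Norms refer to these forms.

The type I vertex operator $\Phi(z)=z^{\dg}\Phi(1)z^{-\dg}$ is the intertwiner from $\cH$ to the completion of $\cH'\otimes V_z$ with $\Phi(z)\ket0=\ket{\Lambda_{n-1}}\otimes v_{n-1}+\cdots$. Its dual is $\Phi^*(z)=\Phi(1/z)^\top$. By \cite[Prop.~3.5]{Koy},
\begin{equation}\label{inv}
g_n\Phi^*(z)\Phi(z)={\rm id},\qquad g_n=(q^2;q^{2n})_\infty/(q^{2n};q^{2n})_\infty .
\end{equation}
Thus $\sqrt{g_n}\,\Phi(z)$ is an isometry for $|z|=1$.

We use the universal R-matrix with the degree operator removed \cite{FR}:
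\[
R(s)=\Big(1-(q-q^{-1})\sum_i s^{\delta_{i0}}e_i\otimes f_i+\cdots\Big)q^{-\Omega},\qquad \Omega=\sum_j\varepsilon_j\otimes\varepsilon_j .
\]
The power of the formal variable $s$ counts the factors $e_0$. We have $R(s)\Delta=\Delta^{\rm op}R(s)$ on $U_q(gl_n)$. If $c_k$ is the level of the $k$-th tensor factor, then
\begin{gather}
(1\otimes\Delta)R(s)=R_{13}(s)R_{12}(sq^{-c_3}),\qquad(\Delta\otimes1)R(s)=R_{13}(s)R_{23}(sq^{c_1}),\label{R1}\\
(\tau\otimes\tau)R_{12}(s)=R_{21}(sq^{c_1-c_2}),\label{R2}\\
R_{12}(s)R_{13}(ss'q^{-c_2})R_{23}(s')=R_{23}(s')R_{13}(ss'q^{c_2})R_{12}(s)\qquad(c_1=c_3=0).\label{R3}
\end{gather}

\subsection{Solvable Model}
Define $T$ on $V\otimes V$ by
\[
T=q\sum_jE_{jj}\otimes E_{jj}+\sum_{j\ne k}E_{jk}\otimes E_{kj}+(q-q^{-1})\sum_{j<k}E_{jj}\otimes E_{kk}.
\]
Sites are numbered from the right. Let $X\in{\rm End}(V)$ satisfy the reflection equation
\begin{equation}\label{RE}
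T(1\otimes X)T(1\otimes X)=(1\otimes X)T(1\otimes X)T .
\end{equation}
Put $D={\rm diag}(q^{-2j})$ and $D_k=\tr D^k$. Define $\rho_X(u)=\exp\sum_{k\ge1}\rho_ku^k/k$ by
\begin{equation}\label{rho}
\frac{\rho_X(u)}{\rho_X(q^{-2n}u)}=1+(1-q^{-2})\sum_{k\ge1}\tr(DX^k)\,u^k .
\end{equation}
The K-matrix is $K_X(z)=Y_X(z)Y_X(1/z)^{-1}$, where
\[
Y_X(u)=\varphi(u)\rho_X(u)(1-uX),\qquad \varphi(u)=\frac{(q^{2n+2}u^2;q^{4n})_\infty}{(q^{4n}u^2;q^{4n})_\infty}.
\]
Up to the scalar factor this is the Baxterization of A. Isaev and O. Ogievetsky \cite{IO}, so it satisfies the boundary Yang--Baxter equation. The transfer matrix is
\[
T_B(z)=g_n\Phi^*(1/z)K_X(z)\Phi(z).
\]
On the lattice, $T_B'(1)=\frac{2q}{1-q^2}H_B+{\rm const}$.

A. Mudrov \cite{Mu} classified the solutions of (\ref{RE}). Apart from scalars, the Hermitian ones in his list are
\begin{equation}\label{X}
X=(x_1+x_2)\sum_{j<b}E_{jj}+x_1\sum_{b\le j<a}E_{jj}+\sum_{j<b}\big(y_jE_{jj'}+\bar y_jE_{j'j}\big),\qquad j'=a+b-1-j .
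\end{equation}
Here $0\le b\le a$, $1\le a\le n-1$ and $a+b\le n$. The numbers $x_1,x_2$ are real and $|y_j|^2=-x_1x_2$. For $b=0$ the matrix is diagonal and we put $x_2=0$. Inverting the $2\times2$ blocks of $1-uX$, we find that the right side of (\ref{rho}) equals
\[
\frac{(1-q^{-2a}x_1u)(1-q^{-2b}x_2u)}{(1-x_1u)(1-x_2u)} .
\]
Hence
\begin{equation}\label{rhoX}
\rho_X(u)=\frac{(q^{2n}x_1u;q^{2n})_\infty\,(q^{2n}x_2u;q^{2n})_\infty}{(q^{2n-2a}x_1u;q^{2n})_\infty\,(q^{2n-2b}x_2u;q^{2n})_\infty}.
\end{equation}

\medskip\noindent
{\it Note. The boundary in \cite{FK} depends on integers $L\le M$ and a real number $r$. One-point functions are obtained there in the sectors $V(\Lambda_i)$ with $i=L$ or $i=M$. For $i\ge1$, a rotation of the Dynkin diagram identifies $V(\Lambda_i)$ with $\cH$. It sends $\Phi_j(z)$ to $z\Phi_{j-i}(z)$ for $j\geq i$ and to $\Phi_{j-i+n}(z)$ for $j<i$. The K-matrix of \cite{FK} then becomes $K_X$ with $b=0$ and}
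\begin{equation}\label{dict}
x_1=0\ \ (i=L=M),\qquad (x_1,a)=\begin{cases}(r,\ M-L)&(i=L<M),\\ (1/r,\ n-M+L)&(i=M>L).\end{cases}
\end{equation}

\section{Vacuum Vectors}
In this section $X$ is any solution of (\ref{RE}). We look for $\ket X\in\widehat\cH$, with degree zero component $\ket0$, such that
\begin{equation}\label{basic}
Y_X(1/z)^{-1}\Phi(z)\ket X\ \text{ is invariant under }z\to1/z .
\end{equation}
The component of this expression in $\cH'_l\otimes V$ is $z^l$ times a power series in $1/z$, so no convergence is needed to state (\ref{basic}). The condition is a form of $K_X(z)\Phi(z)\ket X=\Phi(1/z)\ket X$, which gives $T_B(z)\ket X=\ket X$ by (\ref{inv}).

For $X=0$ a solution is the vacuum of \cite{FK} with $i=L=M=0$. We call it $\ket B$ and recall it in the Appendix.

\subsection{Vacuum}
We prove the following.

\medskip\noindent
{\it Equation (\ref{basic}) has exactly one solution. Its component of degree $d$ is a polynomial of degree at most $d$ in the entries of $X$, with real coefficients.}

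\medskip
Let $\Phi_{l,d}:\cH_d\to\cH'_l\otimes V$ be the blocks of $\Phi(1)$. We claim that $\bigoplus_{l<d}\Phi_{l,d}$ is injective for $d>0$. The vectors $w$ for which $\Phi(z)w$ has no negative power of $z$ form a graded subspace, stable under all $e_i$ and $t_i$. If it contained a non-zero vector of positive degree, then by applying the $e_i$ we would find $f_0\ket0$ in it. But $\Phi(z)f_0\ket0$ contains the term $z^{-1}\ket{\Lambda_{n-1}}\otimes v_0$. This proves the claim.

Let $\cA=\bigoplus_k\cA_k$ be the reflection equation algebra, generated by the entries of a matrix $X$ subject to (\ref{RE}). Consider (\ref{basic}) for a vector $\sum_d B_d$ with coefficients in $\cA$, or in an algebra to which $\cA$ maps. In $\cH'_l\otimes V$, the coefficient of $z^{l-d}$ is $\Phi_{l,d}B_d$ plus terms in $B_0,\dots,B_{d-1}$. For $l<d$ it must equal the coefficient of $z^{d-l}$, which involves only degrees at most $2l-d<d$.

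A fixed real left inverse of $\bigoplus_{l<d}\Phi_{l,d}$ therefore expresses $B_d$ through the lower components. Starting from $\ket0$, this recursion defines $\mathbf B\in\prod_d\cH_d\otimes\cA$, whose $d$-th component has degree at most $d$ in $\cA$. Every solution is the image of $\mathbf B$, multiplied on the right by its degree zero coefficient. This proves uniqueness. It remains to show that $\mathbf B$ satisfies all the equations.

Let $W$ be the irreducible $U_q(gl_n)$-module with integral highest weight $\mu=(\mu_0,\dots,\mu_{n-1})$. Put $R^0=R_{WV}(0)$ and $X_W=(R^0R^{0\top})^{-1}$. We use three known facts.
\begin{itemize}
\item[(a)] $X_W$ satisfies (\ref{RE}), and an element of $\cA$ that vanishes on every $X_W$ is zero. This is because $\cA$ embeds in the locally finite part of $U_q(gl_n)$, whose elements are separated by the modules $W$. See \cite{JW}, and \cite[Ch.~3]{VY} for $q$ not a root of unity.
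\item[(b)] For $X_W$ the right side of (\ref{rho}) is the scalar $\prod_j(1-q^{-2}\nu_ju)/(1-\nu_ju)$, where $\nu_j=q^{2(\mu_j-j)}$ \cite{GZB}. Equivalently, $D_k\rho_k=\sum_j\nu_j^k$.
\item[(c)] The evaluation map \cite{J} makes $W$ a $U$-module for which $R_{WV_z}(s)$ is a scalar multiple of $(1-sX_W/z)R^0$.
\end{itemize}
The scalar in (c) is computed in the Appendix. The result is
\begin{equation}\label{RWV}
R_{WV_z}(s)=G(1/z)R^0,\qquad G(u)=\rho_{X_W}(su)(1-suX_W).
\end{equation}

Put $\cL(s)=R_{W\cH}(s)$ and $\cL'(s)=R_{W\cH'}(s)$. Their coefficients of $s^k$ raise the degree by $k$. By (\ref{R1}),
\begin{equation}\label{PL}
\Phi(z)\cL(s)=G(1/z)R^0\cL'(s)\Phi(z).
\end{equation}
Hence
\[
Y_{sX_W}(1/z)^{-1}\Phi(z)\cL(s)\ket B=R^0\cL'(s)\,\varphi(1/z)^{-1}\Phi(z)\ket B ,
\]
and the right side is invariant under $z\to1/z$. The degree zero component of $\cL(s)\ket B$ is $\ket 0\otimes{\rm id}_W$. By uniqueness,
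\begin{equation}\label{BW}
\cL(s)\ket B=\mathbf B(sX_W).
\end{equation}
So the equations (\ref{basic}) for $\mathbf B$ hold on every $X_W$, and by (a) they hold in $\cA$. Evaluating at a numerical $X$ gives $\ket X=\mathbf B(X)$. This completes the proof.

Uniqueness also gives the symmetry of the vacuum. Let $\xi\in U_q(sl_n)$ be such that $\Delta\xi$ commutes with $1\otimes X$. Then $\xi\ket X$ solves (\ref{basic}), so $\xi$ acts on $\ket X$ by the counit. In particular $\ket B$ is invariant under $U_q(sl_n)$.

The matrix elements of $\ket X$ can be written in closed form. Let $X_{\bar1}$ be $X$ at site $1$, and let $X_{\overline{k+1}}=T_kX_{\bar k}T_k^{-1}$. For $m$ divisible by $n$,
\begin{equation}\label{wave}
\begin{split}
\bra0\Phi(z_m)\cdots\Phi(z_1)\ket X={}&\prod_{k=1}^m\rho_X(1/z_k)\,\Big(1-\frac{X_{\bar1}}{z_1}\Big)\cdots\Big(1-\frac{X_{\bar m}}{z_m}\Big)\\
&\times\bra0\Phi(z_m)\cdots\Phi(z_1)\ket B .
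\end{split}
\end{equation}
To see this, apply (\ref{PL}) $m$ times to (\ref{BW}) and move the factors $R^0$ to the right. The braiding of $V$ with itself is $T^{-1}$, so the braid relation turns $X_W$ at site $k$ into $X_{\bar k}$. We have $\bra0\cL(s)=\bra0\cL(0)$. The remaining factor $R^0_1\cdots R^0_m\cL(0)$ acts trivially on the invariant vector $\Phi(z_m)\cdots\Phi(z_1)\ket B$. Thus (\ref{wave}) holds for $sX_W$, and by (a) it holds for every $X$.

\medskip\noindent
{\it Note. Dressing a K-matrix with an auxiliary module is Sklyanin's construction \cite{S}. Evaluation of $\cA$ at its characters is the method of J. Donin and A. Mudrov \cite{DM}. Here the two are combined and applied to the vacuum.}

\subsection{Dual Vacuum}
The matrix $X^\top$ also satisfies (\ref{RE}), and $\rho_{X^\top}=\rho_X$. We put $\bra X=\ket{X^\top}^\top$. Transposing (\ref{basic}), we see that $\bra X$ is the unique normalized covector for which $\bra X\Phi^*(z)Y_X(z)^{-1}$ is invariant under $z\to1/z$. Thus $\bra B$ is the dual vacuum of \cite{FK}. For Hermitian $X$, $\bra X$ is the Hermitian conjugate of $\ket X$.

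Put $\cL^*(s)=\cL(s)^\top$. By (\ref{R2}), $\cL^*(s)=R_{\cH W'}(s)$ for a second $U$-module structure $W'$ on the $U_q(gl_n)$-module $W$. In $W'$ an element $\xi$ acts as the transpose of $\tau(\xi)$, with $e_0$ and $f_0$ rescaled to absorb the factor $q^{-1}$ in (\ref{R2}). From (\ref{R1}) we get
\[
\Phi(z)\cL^*(s)=\cL'(s)^\top R^{0\top}G(z)\Phi(z).
\]
Therefore
\[
Y_{sX_W}(1/z)^{-1}\Phi(z)\cL^*(s)^{-1}\ket B=\big(\cL'(s)^\top R^{0\top}G(z)G(1/z)\big)^{-1}\varphi(1/z)^{-1}\Phi(z)\ket B .
\]
At each order in $s$ the right side is invariant under $z\to1/z$. So $\cL^*(s)^{-1}\ket B$ is a second solution of (\ref{basic}) for $sX_W$. Its degree zero coefficient commutes with $U_q(gl_n)$ and is therefore a scalar, which we call $\lambda(s)^{-1}$. Uniqueness and transposition give
\begin{equation}\label{refl}
\cL^*(s)\cL(s)\ket B=\lambda(s)\ket B,\qquad \bra B\cL^*(s)\cL(s)=\lambda(s)\bra B,
\end{equation}
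where $\lambda(s)^{-1}=\bra B\cL(s)^{-1}\ket0$.

Define
\begin{equation}\label{gamma}
\gamma_k=\tfrac12q^{-2k}D_k\,(\rho_{2k}-\rho_k^2).
\end{equation}
In the Appendix we show that
\begin{equation}\label{two}
\log\lambda(s)=\sum_{k\ge1}\frac{\gamma_k}{k}s^{2k},\qquad
\log\frac{\bra B\cL(s)\ket B}{\langle B|B\rangle}=-\sum_{k\ge1}\frac{q^{2nk}\gamma_k}{k(1-q^{2nk})}s^{2k}.
\end{equation}

\section{Correlation functions}
We first compute the overlap of two vacua. From it we deduce normalizability, and then the one-point functions.

\medskip\noindent{\it Overlap of the vacuum vectors:}

\medskip\noindent
For every solution $X$ of (\ref{RE}) we prove
\begin{equation}\label{overlap}
\frac{\langle s'X|sX\rangle}{\langle B|B\rangle}=\exp\sum_{k\ge1}\frac{\gamma_k}{k}\,\frac{(1+q^{2nk})(ss')^k-q^{2nk}(s^{2k}+s'^{2k})}{1-q^{2nk}} .
\end{equation}
This is an identity of power series in $s,s'$, and each coefficient on the left is an absolutely convergent sum over degrees.

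We begin with the convergence. By (\ref{Z}), the components of $\ket B$ decay exponentially in $d$. The weights of $\cH_d$ have length at most $\sqrt{2d}$, so every $U_q(sl_2)$-string through $\cH_d$ has length $O(\sqrt d)$. Hence a fixed element of $U$, or a fixed $q^{\pm\varepsilon_j}$, has norm at most $e^{O(\sqrt d)}$ on $\cH_d$. It follows that the components of each coefficient of $\cL(s)\ket B$ also decay exponentially.

Next we allow a wider class of modules. Let $W,W'$ be two $U$-module structures on one finite-dimensional irreducible $U_q(gl_n)$-module, and put $\cL=R_{W\cH}$, $\cL^*=R_{\cH W'}$. Call the pair {\it reflecting} if (\ref{refl}) holds with some scalar series $\lambda$. By Schur's lemma,
\[
N(s',s;t)=\bra B\cL^*(s')\,t^{\dg}\cL(s)\ket B
\]
is a scalar power series in $s,s',t$.

Let $\kappa={\rm diag}(\kappa_i)$ be the Cartan element with $S^2(\xi)=\kappa^{-1}\xi\kappa$ on $U_q(gl_n)$. Let $W'^\vee$ be the dual of $W'$ defined with $S$. Let $W^\vee$ be the dual of $W$ defined with $S^{-1}$ and conjugated by $\kappa$. Both restrict to the same $U_q(gl_n)$-module. By (\ref{R1}), the operators of this dual pair satisfy
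\[
\cL^\vee(s)^{-1}=\kappa\,\cL(s)^{\rm t}\kappa^{-1},\qquad \cL^{*\vee}(s)^{-1}=\cL^*(s)^{\rm t},
\]
where ${\rm t}$ transposes only the matrix indices of $W$.

On $W\otimes\cH\otimes W'^\vee$, equation (\ref{R3}) reads
\[
\cL_3^*(s')^{\rm t}\,\cL_1(s)\,R_{13}(ss'/q)=R_{13}(qss')\,\cL_1(s)\,\cL^*_3(s')^{\rm t}.
\]
The covector $\epsilon=\sum_i\bra i\otimes\bra i$ on $W\otimes W'^\vee$ is invariant under $\Delta^{\rm op}U_q(gl_n)$. So $\epsilon R_{13}(u)$ is invariant under $\Delta U_q(gl_n)$, and it equals $r(u)\sum_i\kappa_i^{-1}\bra i\otimes\bra i$ for an invertible scalar series $r$. Applying $\epsilon$ to the last equation gives
\begin{multline*}
\sum_{j,k}\big(\cL^*(s')\cL(s)\big)_{kj}\,\big(\bra j\otimes\bra k\big)\,R_{13}(ss'/q)\\
=r(qss')\sum_{j,k}\kappa_j^{-1}\big(\cL^\vee(s)^{-1}\cL^{*\vee}(s')^{-1}\big)_{jk}\,\bra j\otimes\bra k .
\end{multline*}
Suppose that $\cL^*(s')\cL(s)$, applied to a vector, to a covector or between the two, gives $\sigma\otimes{\rm id}$. Then the identity shows that $\cL^\vee(s)^{-1}\cL^{*\vee}(s')^{-1}$ gives $h(ss')\,\sigma\otimes{\rm id}$, where $h(u)=r(u/q)/r(qu)$.

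We use this twice. First, with $s'=s$, it shows that the dual of a reflecting pair is reflecting. Second, we apply it between $\bra B$ and $t^\dg\ket B$. Since $t^\dg\cL(s)=\cL(ts)t^\dg$ and $\cL^*(s')t^\dg=t^\dg\cL^*(ts')$, we obtain
\begin{align*}
h(tss')\,N(s',s;t)&=\bra B\cL^\vee(ts)^{-1}\,t^\dg\,\cL^{*\vee}(ts')^{-1}\ket B\\
&=\frac{N^\vee(ts,ts';t)}{\lambda^\vee(ts)\lambda^\vee(ts')} .
\end{align*}
The second line uses (\ref{refl}) for the dual pair.

Let $n_{lk}(t)$ be the coefficient of $s'^ls^k$ in $\log N$, where $k,l\ge1$ and $k\ne l$. The last equation gives $n_{lk}(t)=t^{k+l}n^\vee_{kl}(t)$. We may dualize again and again, so $n_{lk}$ is divisible by every power of $t$ and therefore vanishes.

Now return to the pair of Section 3 and put $t=1$, which the convergence above permits. This $N$ is symmetric in $s,s'$, so
\[
\log\frac{N(s',s;1)}{\langle B|B\rangle}=f(s)+f(s')+m(ss'),\qquad f(0)=m(0)=0 .
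\]
Setting $s'=0$ shows that $f$ is the second series in (\ref{two}). Setting $s'=s$ and using (\ref{refl}) gives $m(s^2)=\log\lambda(s)-2f(s)$. This is (\ref{overlap}) for $X_W$.

Finally we pass to numerical $X$. By (a), finitely many $W$ separate the finite-dimensional space $\cA_k$. So the part $\mathbf B^{(k)}$ of $\mathbf B$ with coefficients in $\cA_k$ is square summable. Transposition on $W$ corresponds to the anti-automorphism $X_{jk}\mapsto X_{kj}$ of $\cA$. Each coefficient of (\ref{overlap}) is thus an identity in $\cA$ which holds on every $X_W$. By (a) it holds for every $X$.

\medskip\noindent{\it Norm of the vacuum vector:}

\medskip\noindent
From now on $X$ is the Hermitian matrix (\ref{X}), and we assume
\begin{equation}\label{range}
\varrho:=\max\big(|q^{n-a}x_1|,\ |q^{n-b}x_2|\big)<1 .
\end{equation}
Put $w=q^{2(n-a-b)}x_1x_2$. From (\ref{rhoX}) and (\ref{gamma}),
\begin{gather*}
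\gamma_k=\gamma_{k,a}(x_1)+\gamma_{k,b}(x_2)-w^k\frac{(1-q^{2ak})(1-q^{2bk})}{(1-q^{2k})(1-q^{2nk})},\\
\gamma_{k,a}(x)=(q^{n-a}x)^{2k}\frac{(1-q^{2ak})(1-q^{2(n-a)k})}{(1-q^{2k})(1-q^{4nk})}.
\end{gather*}
Since $b\le a$, we have $|q^{2a}w|\le\varrho^2$. Hence
\[
\gamma_k=-\sum_{j<b}(q^{2j}w)^k+O(\varrho^{2k}),\qquad q^{2nk}\gamma_k=O(\varrho^{2k}).
\]
The right side of (\ref{overlap}) is therefore the polynomial $\prod_{j<b}(1-q^{2j}wss')$ times a function holomorphic for $|s|,|s'|<1/\varrho$.

On the left side, the coefficient of $(ss')^k$ in $\langle s'X|sX\rangle$ is $\|\mathbf B^{(k)}(X)\|^2$. By Cauchy's estimate it decays exponentially in $k$. So $\ket X=\sum_k\mathbf B^{(k)}(X)$ converges in norm. Putting $s=s'=1$ we find
\begin{equation}\label{norm}
\frac{\langle X|X\rangle}{\langle B|B\rangle}=\Pi_a(x_1)\,\Pi_b(x_2)\prod_{j=0}^{b-1}\frac{(q^{2(n-a-b+j)}x_1x_2;q^{2n})_\infty}{(q^{2(n-b+j)}x_1x_2;q^{2n})_\infty},
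\end{equation}
where
\[
\Pi_a(x)=\prod_{j=0}^{a-1}\frac{(q^{4(n-a)+2j}x^2;q^{4n})_\infty}{(q^{2(n-a)+2j}x^2;q^{4n})_\infty}.
\]
The norm tends to infinity as $\varrho\to1$.

\medskip\noindent
{\it Note. For $b=0$, (\ref{norm}) reproduces the $r$-dependent factor of the norm in \cite{FK}. For $n=2$ and $b=0$, the normalized square of (\ref{overlap}) is the double product found by Bethe ansatz in \cite{AKT}.}

\medskip\noindent{\it One-point functions:}

\medskip\noindent
Let $|z|=1$, with $1-zX$ invertible. By (\ref{basic}), each homogeneous component of $\Phi(z)\ket X$ is $Y_X(1/z)$ times a symmetric Laurent polynomial. By (\ref{range}), $Y_X(u)$ is holomorphic for $|u|\le1$. Therefore
\begin{equation}\label{KH}
K_X(z)\Phi(z)\ket X=\Phi(1/z)\ket X,\qquad T_B(z)\ket X=\ket X
\end{equation}
hold as identities between vectors of finite norm.

For $E\in{\rm End}(V)$ put
\[
\langle E\rangle_z=g_n\,\frac{\bra X\Phi^*(z)(1\otimes E)\Phi(z)\ket X}{\langle X|X\rangle}.
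\]
This is continuous in $z$. At $z=1$ it is the expectation value of $E$ at the first site.

Let $X'$ be a nearby matrix of the family (\ref{X}), with the same $a$ and $b$. The matrix $K_X(z)$ is unitary. Using (\ref{inv}) at $z$ and at $1/z$, together with (\ref{KH}), we get
\[
\bra X\Phi^*(z)\big(K_X(z)^{-1}K_{X'}(z)-1\big)\Phi(z)\ket{X'}=0 .
\]
As $X'\to X$, the vector $\ket{X'}$ converges weakly to $\ket X$, because its components are polynomials and its norm (\ref{norm}) stays bounded. Dividing by the increment gives $\langle K_X^{-1}\delta K_X\rangle_z=0$ for every variation $\delta$ within the family.

Since $(1-zX)(1-X/z)^{-1}=z^2+(1-z^2)(1-X/z)^{-1}$, we have
\[
K_X^{-1}\delta K_X=\delta\log\frac{\rho_X(z)}{\rho_X(1/z)}-(z-z^{-1})(1-zX)^{-1}\delta X\,(1-X/z)^{-1}.
\]
With (\ref{rhoX}), and by continuity at $z=\pm1$, this yields
\begin{equation}\label{main}
\big\langle(1-zX)^{-1}\,\delta X\,(1-X/z)^{-1}\big\rangle_z=F_a(x_1;z)\,\delta x_1+F_b(x_2;z)\,\delta x_2 ,
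\end{equation}
where
\begin{equation}\label{F}
\begin{split}
F_a(x;z)=\sum_{m=1}^\infty\bigg\{&\frac{q^{2nm-2a}}{(1-q^{2nm-2a}xz)(1-q^{2nm-2a}x/z)}\\
&-\frac{q^{2nm}}{(1-q^{2nm}xz)(1-q^{2nm}x/z)}\bigg\}.
\end{split}
\end{equation}
At $z=1$ the left side of (\ref{main}) is $\langle\delta H_B\rangle/(q-q^{-1})$. So (\ref{main}) is a Hellmann--Feynman relation with a spectral parameter. For $n=2$, derivatives of the energy were used in \cite{JKKMW,PR,BBR}.

\medskip\noindent{\it Diagonal boundary:}

\medskip\noindent
Let $b=0$ and $x=x_1$, and put $P_j(z)=\langle E_{jj}\rangle_z$. Then $\sum_jP_j=1$, and (\ref{main}) gives
\[
p(z):=\sum_{j<a}P_j(z)=(1-xz)(1-x/z)F_a(x;z).
\]
By Section 3.1, $\ket X$ has weight zero and is annihilated by $e_i,f_i$ for $i\ne0,a$. This is the symmetry found in \cite{DN}. The same holds for each homogeneous component of $\Phi(z)\ket X$. Hence $\langle E_{jk}\rangle_z=0$ for $j\neq k$, and the expectation of
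\[
[\Delta e_i,1\otimes E_{i,i-1}]=t_i\otimes(E_{i-1,i-1}-E_{ii})
\]
vanishes. On a vector of weight zero, $t_i\otimes1$ acts as $1\otimes t_i^{-1}$. So $q^{-1}P_{i-1}=qP_i$ for $i\ne0,a$, and we conclude that
\begin{equation}\label{diag}
P_j(z)=(1-q^{-2})\times\begin{cases}\dfrac{q^{-2j}}{1-q^{-2a}}\;p(z),&0\le j<a,\\[10pt]
\dfrac{q^{-2(j-a)}}{1-q^{-2(n-a)}}\;\big(1-p(z)\big),&a\le j<n.\end{cases}
\end{equation}
With the parameters (\ref{dict}), $P_j(z)$ is the function $P^{(i)}_{i+j}(z)$ of \cite{FK}. When $x=0$, any $a$ may be used.

\medskip\noindent{\it The XXZ chain in an arbitrary boundary field:}

\medskip\noindent
Let $n=2$, $a=b=1$, $y_0>0$ and $-1\le x_2<0<x_1<1$. Put
\[
\alpha=\frac{1+x_1}{1-x_1},\qquad\beta=\frac{1+x_2}{1-x_2},\qquad\eta=\sqrt{(\alpha^2-1)(1-\beta^2)} .
\]
Then $4(1-X)^{-1}=\alpha+\beta+2+(\alpha\beta-1)\sigma^z+\eta\sigma^x$. The Hamiltonian (\ref{H}) is the XXZ chain with boundary term $\frac14(q-q^{-1})(\alpha\beta\,\sigma_1^z+\eta\,\sigma_1^x)$. Every non-longitudinal field is of this form after a rotation about the $z$-axis and possibly a spin flip.

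Since $\ket X$ is real, $\langle\sigma^y\rangle_1=0$. At $z=1$, (\ref{main}) gives two linear equations for the other components. Their solution is
\begin{equation}\label{xxz}
\begin{split}
\langle\sigma^z\rangle_1&=\frac{\beta(\alpha^2-1)\mathcal M(x_1)+\alpha(1-\beta^2)\mathcal M(x_2)}{\alpha^2-\beta^2},\\
\langle\sigma^x\rangle_1&=\eta\,\frac{\alpha\mathcal M(x_1)-\beta\mathcal M(x_2)}{\alpha^2-\beta^2}.
\end{split}
\end{equation}
Here
\[
\mathcal M(x)=2(1-x)^2F_1(x;1)-1=-1-2(1-x)^2\sum_{l\ge1}\frac{(-q^2)^l}{(1-xq^{2l})^2}
\]
is the magnetization of \cite{JKKKM} in a longitudinal field. For $n=2$ the magnetization is also accessible by the method of \cite{PR}. The new results in that case are the vector, its norm and its overlaps.

\medskip
{\it The results are as follows. For every $n\ge2$ and every solution $X$ of (\ref{RE}), there are a unique vacuum and a unique dual vacuum. The vacuum has the matrix elements (\ref{wave}), and the overlaps are given by (\ref{overlap}). If $X$ is Hermitian and satisfies (\ref{range}), the vacuum is a normalizable eigenvector of $T_B(z)$ with norm (\ref{norm}). The magnetization conjugate to each boundary parameter is then given by (\ref{main}) and (\ref{F}). This determines the whole one-site density matrix for a diagonal boundary of any rank, by (\ref{diag}), and for an arbitrary boundary field at $n=2$, by (\ref{xxz}).}

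\section{Appendix}
Here we recall the free vacuum and prove (\ref{RWV}) and (\ref{two}).

The weight zero subspace of $\cH$ is the Fock space of the Drinfeld generators $a_i(k)$, $1\le i\le n-1$, which satisfy
\[
[a_i(k),a_j(l)]=\delta_{k+l,0}\,[(\alpha_i|\alpha_j)k]\,[k]/k .
\]
Let $\theta_k$ be $1$ for even $k$ and $0$ for odd $k$. The Gaussian vectors $\ket B$ and $\bra B$ of \cite{FK} are characterized by the following relations for $k>0$:
\begin{equation}\label{Bog}
\begin{split}
a_i(k)\ket B&=\Big(-q^{2(n+1)k}a_i(-k)+\theta_k\tfrac{[k]}kq^{(n+1/2)k}(q^k-1)\Big)\ket B,\\
\bra Ba_i(-k)&=\bra B\Big(-q^{-2k}a_i(k)-\theta_k\tfrac{[k]}kq^{-3k/2}(q^k-1)\Big).
\end{split}
\end{equation}
A Gaussian integration for each $k$ gives
\begin{equation}\label{Z}
\bra Bt^\dg\ket B=\prod_{k\ge1}(1-\zeta_k^2)^{-(n-1)/2}\exp\Big(-\frac{\omega_k\zeta_k}{1-\zeta_k}\Big),\qquad\zeta_k=(q^nt)^k .
\end{equation}
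Here $\omega_k=\theta_kk^{-1}q^{-k}(1-q^k)^2\sum_{i,j}(C_k^{-1})_{ij}$ and $C_k=([(\alpha_i|\alpha_j)k]/[k])$. Since $C_k^{-1}=O(|q|^k)$, the $\omega_k$ are bounded. So (\ref{Z}) converges for $|t|<|q|^{-n}$.

We use the factorization $R(s)=R_+R_0R_-q^{-\Omega}$ of \cite{KT,Da}. In the first tensor factor, $R_+-1$ raises the classical weight and $R_--1$ lowers it. The logarithm of $R_0$ is a linear combination of the elements $s^kq^{-kc/2}a_i(k)\otimes q^{kc/2}a_j(-k)$, $k>0$, where $c$ is the level.

Let $w_-$ and $w_+$ be the lowest and highest vectors of $W$. It follows that $\bra{w_-}R(s)\ket{w_-}$ and $\bra{w_+}R(s)^{-1}\ket{w_+}$ are each a Cartan element times an exponential $e^A$, where
\[
A=\sum_{k\geq1}s^kA_k,\qquad A_k=\frac{q^{kc/2}}{[k]}\sum_{i=1}^{n-1}c_{i,k}\,a_i(-k).
\]
Put $c_{0,k}=c_{n,k}=0$. The action of $a_i(-k)$ on $V_z$ is given in \cite[Prop.~3.2.B]{Koy}. On the dual $V_z^*$ the currents $x_i^\pm(k)$ act as $(q^{-i}z)^kx_i^\pm(0)$. Hence $A_k$ is diagonal on both modules, with $j$-th entry
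\[
\frac{z^{-k}}kq^{-(j+1)k}(q^kc_{j+1,k}-c_{j,k})\ \text{ on }V_z,\qquad \frac{z^{-k}}kq^{jk}(q^kc_{j,k}-c_{j+1,k})\ \text{ on }V_z^* .
\]

Write the scalar in (c) as $\exp\sum_k\tilde\rho_k(s/z)^k/k$. Between unit vectors of weight $(m_0,\dots,m_{n-1})$, the $j$-th diagonal entry of $(1-sX_W/z)R^0=R^0-(s/z)(R^{0\top})^{-1}$ is $q^{-m_j}(1-sq^{2m_j}/z)$. Moreover $R_{WV_z^*}^{-1}$ is the transpose in $V$ of $R_{WV_z}$. We evaluate the matrix element for $w_-$ on $V_z$, and the one for $w_+$ on $V_z^*$. With
\[
\delta_{j,k}=q^{-jk}\tilde\rho_k-q^{jk}\nu_j^k,
\]
the comparison gives
\begin{equation}\label{cc}
q^kc_{j+1,k}-c_{j,k}=q^{nk}\delta_{n-1-j,k}\quad(w_-),\qquad q^kc_{j,k}-c_{j+1,k}=\delta_{j,k}\quad(w_+).
\end{equation}
Multiply the first equation by $q^{(j-1)k}$ and sum over $j$. The left side telescopes to zero, so $D_k\tilde\rho_k=\sum_j\nu_j^k$. By (b), $\tilde\rho_k=\rho_k$. This proves (\ref{RWV}).

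Now let $c=1$, and let $A_k^+$ be $A_k$ with $a_i(-k)$ replaced by $a_i(k)$. Put
\[
Q_k=\sum_j(q^kc_{j+1,k}-c_{j,k})^2,\qquad \Sigma_k=\sum_j(q^kc_{j+1,k}-c_{j,k}).
\]
Both sums are unchanged if $c_{j,k}$ and $c_{j+1,k}$ are interchanged in each term. We have $[A_k^+,A_k]=Q_k/k$, and (\ref{Bog}) becomes
\begin{align*}
A_k^+\ket B&=\big(-q^{2(n+1)k}A_k+\theta_kq^{(n+1)k}\Sigma_k/k\big)\ket B,\\
\bra BA_k&=\bra B\big(-q^{-2k}A_k^+-\theta_kq^{-k}\Sigma_k/k\big).
\end{align*}
These relations give
\begin{align*}
\partial_x\log\bra Be^{xA_k}\ket0&=-\frac{xq^{-2k}Q_k+\theta_kq^{-k}\Sigma_k}{k},\\
\partial_x\log\bra Be^{xA_k}\ket B&=-\frac{xq^{-2k}Q_k+\theta_kq^{-k}(1+q^{nk})\Sigma_k}{k(1-q^{2nk})}.
\end{align*}
Integrating up to $x=s^k$ and summing over the modes, we obtain
\begin{equation}\label{gauss}
\begin{split}
\log\bra Be^A\ket0&=-\sum_{k\geq1}\frac{q^{-2k}(Q_k+\Sigma_{2k})}{2k}s^{2k},\\
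\log\frac{\bra Be^A\ket B}{\langle B|B\rangle}&=-\sum_{k\geq1}\frac{q^{-2k}(Q_k+\Sigma_{2k})}{2k(1-q^{2nk})}s^{2k}.
\end{split}
\end{equation}
The terms $\sum_jq^{2jk}\nu_j^{2k}$ cancel in the following sum:
\[
\sum_j\big(\delta_{j,k}^2+\delta_{j,2k}\big)=D_k(\rho_{2k}-\rho_k^2)=2q^{2k}\gamma_k .
\]
By (\ref{cc}), $Q_k+\Sigma_{2k}$ equals $2q^{2k}\gamma_k$ for $w_+$, and $q^{2nk}$ times this for $w_-$.

The operators $\bra B\cL(s)^{-1}\ket0$ and $\bra B\cL(s)\ket B$ are scalars on $W$, so we may evaluate the first on $w_+$ and the second on $w_-$. The Cartan factors act trivially on vectors of weight zero. Thus (\ref{gauss}) gives (\ref{two}).

\begin{thebibliography}{99}
\bibitem{S} E.K. Sklyanin, Boundary conditions for integrable quantum systems, J. Phys. A21 (1988) 2375.
\bibitem{JKKKM} M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa, XXZ chain with a boundary, hep-th/9411112.
\bibitem{FK} H. Furutsu and T. Kojima, $U_q(\widehat{sl_n})$-analog of the XXZ chain with a boundary, solv-int/9905009.
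\bibitem{KQ} T. Kojima and Y.-H. Quano, Difference equations for the higher rank XXZ model with a boundary, nlin/0001038.
\bibitem{BB} P. Baseilhac and S. Belliard, The half-infinite XXZ chain in Onsager's approach, arXiv:1211.6304.
\bibitem{BK} P. Baseilhac and T. Kojima, Correlation functions of the half-infinite XXZ spin chain with a triangular boundary, arXiv:1309.7785.
\bibitem{Ha} Y. Hara, Correlation functions of the XYZ model with a boundary, math-ph/9910046.
\bibitem{PR} B. Pozsgay and O. R\'akos, Exact boundary free energy of the open XXZ chain with arbitrary boundary conditions, J. Stat. Mech. (2018) 113102.
\bibitem{BBR} T. Bargheer, T. Batmunkh and P. Ryan, Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries, arXiv:2610.27062.
\bibitem{AKT} C. Abetian, N. Kitanine and V. Terras, Boundary overlap in the open XXZ spin chain, arXiv:2409.15194.
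\bibitem{NT} G. Niccoli and V. Terras, On the gauge invariant boundary condition in open XXZ chains: SoV bases, elementary blocks and overlaps, arXiv:2608.22365.
\bibitem{AR} J. Abad and M. Rios, Non-diagonal solutions to reflection equations in $su(n)$ spin chains, Phys. Lett. B352 (1995) 92.
\bibitem{Li} G.-L. Li, J. Cao, K. Hao, F. Wen, W.-L. Yang and K. Shi, Exact solution of the trigonometric SU(3) spin chain with generic off-diagonal boundary reflections, arXiv:1602.02042.
\bibitem{JM} M. Jimbo and T. Miwa, {\it Algebraic Analysis of Solvable Lattice Models}, AMS, 1995.
\bibitem{Koy} Y. Koyama, Staggered polarization of vertex models with $U_q(\widehat{sl}(n))$-symmetry, Commun. Math. Phys. 164 (1994) 277.
\bibitem{MM} K.C. Misra and T. Miwa, Crystal base for the basic representation of $U_q(\widehat{sl}(n))$, Commun. Math. Phys. 134 (1990) 79.
\bibitem{FR} I.B. Frenkel and N.Yu. Reshetikhin, Quantum affine algebras and holonomic difference equations, Commun. Math. Phys. 146 (1992) 1.
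\bibitem{IO} A.P. Isaev and O.V. Ogievetsky, On Baxterized solutions of reflection equation and integrable chain models, Nucl. Phys. B760 (2007) 167.
\bibitem{Mu} A. Mudrov, Characters of $U_q(gl(n))$-reflection equation algebra, math/0204296.
\bibitem{JW} D. Jordan and N. White, The center of the reflection equation algebra via quantum minors, J. Algebra 542 (2020) 308.
\bibitem{VY} C. Voigt and R. Yuncken, {\it Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.
\bibitem{GZB} M.D. Gould, R.B. Zhang and A.J. Bracken, Generalized Gel'fand invariants and characteristic identities for quantum groups, J. Math. Phys. 32 (1991) 2298.
\bibitem{J} M. Jimbo, A $q$-analogue of $U(gl(N+1))$, Hecke algebra, and the Yang--Baxter equation, Lett. Math. Phys. 11 (1986) 247.
\bibitem{DM} J. Donin and A. Mudrov, Method of quantum characters in equivariant quantization, Commun. Math. Phys. 234 (2003) 533.
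\bibitem{JKKMW} M. Jimbo, R. Kedem, H. Konno, T. Miwa and R. Weston, Difference equations in spin chains with a boundary, hep-th/9502060.
\bibitem{DN} A. Doikou and R.I. Nepomechie, Duality and quantum-algebra symmetry of the $A^{(1)}_{N-1}$ open spin chain with diagonal boundary fields, Nucl. Phys. B530 (1998) 641.
\bibitem{KT} V.N. Tolstoy and S.M. Khoroshkin, The universal R-matrix for quantum untwisted affine Lie algebras, Funct. Anal. Appl. 26 (1992) 69.
\bibitem{Da} I. Damiani, La R-matrice pour les alg\`ebres quantiques de type affine non tordu, Ann. Sci. \'Ecole Norm. Sup. 31 (1998) 493.
\end{thebibliography}

\end{document}
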